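\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\MMS}{\mathrm{MMS}}

\title{Fair shares of indivisible goods and chores on paths and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible goods are arranged on a tree, every agent can be given a connected bundle worth her maximin share. Aziz, Caragiannis, Igarashi and Walsh asked whether such guarantees survive when goods are mixed with chores. We show that this one does not, and determine exactly how much of it remains. For $n\ge4$ agents with additive utilities on any tree, a polynomial-time algorithm gives $\lfloor (n+3)/2\rfloor$ agents their maximin shares. This is optimal even on a path, and even if the agents would settle for any positive fraction of their shares. Three agents can always receive their shares if and only if the tree is a caterpillar. On a path, deciding whether all agents can receive their shares is NP-complete. We also answer a second question of the same authors: finding a Pareto-optimal allocation that gives everyone her round robin share is NP-hard.
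\end{abstract}

\section{Introduction}
Imagine several farmers who divide a strip of land into contiguous holdings. Some plots are fertile, while others must be drained or fenced at the owner's expense. Each farmer works out how she would divide the strip herself if she had to take the worst holding, and asks for at least that much.

This demand is her \emph{maximin share} (MMS). If all items are goods, \citet{BCEIP17} showed that all the demands can be met at once, on a path and indeed on any tree. \citet{ACIW22} studied the model in which each item may have positive or negative utility for each agent. They proved that a path always admits a connected allocation that is proportional up to one item, and closed by asking whether the known guarantees for connected allocations, including the maximin share, extend to their model. They also asked for the complexity of combining Pareto-optimality with another benchmark, the \emph{round robin share} (RRS).

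We answer both questions about shares. In particular:
\begin{itemize}
\item We determine, for every $n$, the largest number $s(n)$ of agents who can be guaranteed their maximin shares on every tree:
\begin{equation}\label{eq:s}
s(1)=1,\qquad s(2)=s(3)=2,\qquad s(n)=\left\lfloor\frac{n+3}{2}\right\rfloor\quad(n\ge4).
\end{equation}
The guarantee is achieved in polynomial time. Neither multiplicative nor ordinal relaxations of the share improve it for $n\geq4$.
\item We show that a tree guarantees an MMS allocation for three agents exactly when it is a caterpillar. Hence paths guarantee an MMS allocation exactly for $n\le3$. For four agents, seven items with a single chore already give a counterexample.
\item We show that deciding whether a path admits an MMS allocation is strongly NP-complete, although the shares themselves are easy to compute.
\item We show that finding an allocation that is both RRS and Pareto-optimal is NP-hard, even for two agents.
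\end{itemize}
Our results concern shares only. We do not settle the harder questions of \citet{ACIW22} about envy, to which we return in Section~\ref{sec:discussion}.

\subsection{Related Work}
The maximin share was introduced by \citet{Bud11}. Without connectivity constraints, MMS allocations of goods need not exist, but constant-factor approximations do \citep{KPW18}. For goods and chores together, \citet{KMT21} showed that no multiplicative approximation can be guaranteed. As in their example, the shares in ours are small because large goods and chores cancel. Their result does not decide the connected case, where both the shares and the feasible allocations change. \citet{HS21} proposed to measure, for goods, how many agents can receive their full shares. Ordinal relaxations were studied by \citet{HSS22}.

The closest result to ours is the theorem of \citet{BCEIP17} for goods on trees. Its proof repeatedly gives away a minimal subtree that some agent accepts. This step fails in the presence of chores, since another agent may need that subtree to offset a chore elsewhere. \citet{LT20} studied goods on cycles, and \citet{XQH23} obtained MMS allocations of chores on special classes of trees.

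For envy-based notions, \citet{Iga23} proved that a path of goods admits a connected allocation that is envy-free up to one item (EF1). \citet{CRDS26} give recent results and references on relaxations of EF1 for non-monotone utilities. The round robin share is due to \citet{CFS17}.

\section{The Model and Fairness Concepts}\label{sec:model}
An instance consists of agents $N=\{1,\dots,n\}$, a tree $T$ whose vertex set $O$ is the set of items, and additive utility functions $u_i\colon2^O\to\mathbb R$. An item $o$ is a \emph{good} for $i$ if $u_i(o)>0$ and a \emph{chore} if $u_i(o)<0$. We call an instance \emph{objective} if no item is a good for one agent and a chore for another. In statements about running time, utilities are rational.

A bundle is \emph{connected} if it is empty or induces a subtree of $T$. A \emph{connected allocation} $\pi$ partitions $O$ into connected bundles $\pi(1),\dots,\pi(n)$. Thus all items must be allocated, and bundles may be empty.

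\begin{definition}[MMS]
For $d\ge1$, let
\[
\MMS_i^d=\max_{(P_1,\dots,P_d)}\ \min_{1\le j\le d}u_i(P_j),
\]
where the maximum is over partitions of $O$ into $d$ connected bundles. The \emph{maximin share} of agent $i$ is $\mu_i=\MMS_i^n$. She \emph{accepts} a bundle $X$ if $u_i(X)\ge\mu_i$, and \emph{rejects} it otherwise. She is \emph{satisfied} if she accepts her own bundle. An \emph{MMS allocation} is a connected allocation that satisfies all agents.
\end{definition}

The usual ordinal relaxation of the share is $\MMS_i^d$ with $d>n$. Additivity gives $u_i(O)\ge n\mu_i$, so every agent accepts at least one bundle in any partition into $n$ bundles.

For each agent $i$ we fix a partition attaining $\mu_i$ and call its bundles her \emph{parts}. An edge between two of her parts is one of her \emph{cuts}.

\begin{proposition}\label{prop:compute}
The share and the parts of each agent can be computed in polynomial time.
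\end{proposition}
\begin{proof}
Scale the utilities to integers, root $T$, and fix a threshold $t$. Consider partitions of the subtree below a vertex $v$ into $k+1$ nonempty connected bundles, such that the $k$ bundles avoiding $v$ have utility at least $t$. Let $F(v,k)$ be the largest possible utility of the bundle containing $v$, or $-\infty$ if there is no such partition.

We compute $F$ bottom-up, adding the children of $v$ one at a time. The bundle containing a child is either merged with the bundle of $v$ or, if its utility is at least $t$, kept separate. In both cases only its largest possible utility for each count matters. Now $\mu_i\ge t$ if and only if $F(\mathrm{root},k)\ge t$ for $k=n-1$, or $t\le0$ and this holds for some $k<n-1$. Binary search on $t$ finds $\mu_i$, and backtracking finds the parts.
\end{proof}

A \emph{branch} is one of the two components obtained by deleting an edge of $T$. We root a branch at its endpoint of that edge, called its \emph{top}. A \emph{subbranch} of a branch consists of one of its vertices and all descendants of that vertex. Each subbranch is itself a branch, and two subbranches of the same branch are nested or disjoint.

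\section{Finding an Allocation that Satisfies Many Agents}\label{sec:main}
We first observe that one chore is enough to destroy the guarantee for goods.

\begin{proposition}\label{prop:four}
There is an objective instance with four agents, a path of seven items, and a single chore, that has no MMS allocation.
\end{proposition}
\begin{proof}
Take the following utilities.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
&$o_1$&$o_2$&$o_3$&$o_4$&$o_5$&$o_6$&$o_7$\\
\midrule
Agents 1, 2&1&1&1&$-3$&0&0&4\\
Agents 3, 4&4&0&0&$-3$&1&1&1\\
\bottomrule
\end{tabular}
\end{center}
Each agent can divide the path into four intervals of utility $1$, so all shares equal $1$. By symmetry, suppose that agent $1$ receives $o_4$. To be satisfied, she needs $o_7$, and hence also receives $o_5$ and $o_6$. Then agents $3$ and $4$ both need $o_1$.
\end{proof}

The main theorem identifies the full extent of this failure. Recall the function $s$ from~\eqref{eq:s}.

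\begin{theorem}\label{thm:main}
For $n$ agents with additive utilities on any tree, a connected allocation that satisfies at least $s(n)$ agents exists and can be computed in polynomial time.

Conversely, for every $n$ there is an objective instance with positive shares in which no connected allocation gives positive utility to more than $s(n)$ agents. For $n\ne3$, the tree can be taken to be a path.
\end{theorem}

The idea of the algorithm is as follows. It is easy to give many agents pairwise disjoint parts of their own. The difficulty is that each leftover component needs an owner, whom we may be unable to satisfy. We arrange that $b$ disjoint blocks leave at most $b-1$ such components. We then gain two agents by finding two outer blocks, each of which serves a pair.

In the following three lemmas, all shares are positive. Each agent then has $n$ nonempty parts and accepts every nonempty union of them. We say that a branch is \emph{large} for an agent if it contains at least two of her parts.

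\begin{lemma}\label{lem:pair}
Suppose a branch $K$ is large for two agents $p$ and $q$. Then $K$ contains disjoint connected bundles $X_p$ and $X_q$, accepted by $p$ and $q$ respectively, such that $X_p\cup X_q$ is a union of subbranches of $K$. Every edge leaving either bundle is a cut of $p$ or of $q$.
\end{lemma}
\begin{proof}
If a part lies in $K$, the subbranch starting at its highest vertex is a union of parts of the same agent. Choose two distinct such subbranches for $p$ and two for $q$. If one of those chosen for $p$ is disjoint from one of those chosen for $q$, use these two as the bundles.

Otherwise, let $P$ be a smallest of the four. By symmetry, assume that it was chosen for $p$, and let $P'$ be her other subbranch. Both subbranches of $q$ meet $P$ and therefore contain it. They are thus nested, so the larger one, $Q$, satisfies $P\subsetneq Q$ and $u_q(Q)\ge2\mu_q$.
\begin{itemize}
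\item If $q$ rejects $P$, set $X_p=P$ and $X_q=Q\setminus P$. Then $u_q(X_q)>2\mu_q-\mu_q=\mu_q$.
\item If $q$ accepts $P$, set $X_q=P$ and $X_p=P'\setminus P$. Since $P'$ is disjoint from $P$ or strictly contains it, $X_p$ is a nonempty connected union of parts of $p$.
\end{itemize}
In each case, the bundles are chosen subbranches or differences of two nested ones, and their union consists of one or two subbranches.
\end{proof}

The next lemma chooses such a branch without using up many parts of the other agents.

\begin{lemma}\label{lem:choose}
Suppose $T$ has maximum degree at most three. Let $M\subseteq N$, and let $L$ be a branch that is large for at least two agents of $M$. Then there are a subbranch $K$ of $L$ and distinct agents $p,q\in M$ such that $K$ is large for both, and meets at most three parts of each agent in $M\setminus\{p,q\}$.
\end{lemma}
\begin{proof}
Let $K$ be a minimal subbranch that is large for two agents of $M$. Its top has at most two children. By minimality, the subbranch at each child is large for at most one agent of $M$. Choose $p$ and $q$, among the agents for whom $K$ is large, so as to include these at most two agents.

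For any other agent of $M$, one part contains the top of $K$. Every other part of hers that meets $K$ lies in the subbranch at a child, and each of these contains at most one.
\end{proof}

The last ingredient is the standard greedy selection of disjoint subtrees.

\begin{lemma}\label{lem:greedy}
If each of $k$ agents has a list of at least $k$ of her parts, then one can select one part from each list so that the selected parts are pairwise disjoint.
\end{lemma}
\begin{proof}
Root $T$ and select a listed part $X$ whose highest vertex $v$ is as deep as possible. Every listed part that meets $X$ contains $v$. Hence each other agent has at most one listed part meeting $X$. Delete these parts and the list from which $X$ was selected, and continue by induction.
\end{proof}

Algorithm~\ref{alg:main} combines the three lemmas.

\begin{algorithm}[ht]
\caption{Paired Branch Algorithm}\label{alg:main}
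\begin{algorithmic}[1]
\REQUIRE A tree of maximum degree at most three, and $n\ge4$ agents with positive shares.
\ENSURE A connected allocation satisfying at least $s(n)$ agents.
\STATE Apply Lemma~\ref{lem:choose} to all agents and the branch obtained by deleting a leaf of $T$. Call the resulting subbranch $K_1$, and serve its two agents by Lemma~\ref{lem:pair}.\label{line:first}
\STATE If $n\ge5$, apply Lemma~\ref{lem:choose} to the remaining agents and the branch $O\setminus K_1$. Call the resulting subbranch $K_2$, and serve its two agents by Lemma~\ref{lem:pair}.\label{line:second}
\STATE Use Lemma~\ref{lem:greedy} to give further agents disjoint parts of their own, avoiding the chosen subbranches, so that $s(n)$ agents are served in total. Call these parts and the chosen subbranches \emph{blocks}.\label{line:greedy}
\STATE For each part $X$ selected in Line~\ref{line:greedy}, add to $X$ every component of $T-X$ that contains no block.\label{line:absorb}
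\STATE Give the components of the unallocated set to distinct unserved agents. Give the empty bundle to any agents left.\label{line:rest}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} returns a connected allocation satisfying at least $s(n)$ agents. Every edge between two bundles is a cut of some agent.
\end{lemma}
\begin{proof}
Write $s=s(n)$. The branch in Line~\ref{line:first} contains at least $n-1$ parts of every agent, so this line is feasible. Each remaining agent has at least $n-3$ parts outside $K_1$. For $n\ge5$, this makes Line~\ref{line:second} feasible.

In Line~\ref{line:greedy}, we need one further agent if $n=4$, and she has a part outside $K_1$. If $n\in\{5,6\}$, we need none. If $n\ge7$, we need $s-4\le n-6$ agents, and each has at least $n-6$ parts outside $K_1\cup K_2$. So Lemma~\ref{lem:greedy} applies.

A component added to $X$ in Line~\ref{line:absorb} is a union of parts of the owner of $X$, so she stays satisfied. It is also a component of $T$ minus all the blocks, and is adjacent only to $X$. Thus no item is added twice. From now on, the blocks include these additions. There are $b$ blocks, where $b=2$ if $n=4$ and $b=s-2\geq2$ otherwise. They have the following property:
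\begin{equation}\label{eq:blocks}
\text{for every block $B$, every component of $T-B$ contains a block.}
\end{equation}
For $K_1$ and $K_2$ this holds because the complement of a branch is connected. For the other blocks it follows from Line~\ref{line:absorb}.

Let $R$ be the unallocated set before Line~\ref{line:rest}. By Lemma~\ref{lem:pair}, the intersection of $R$ with either chosen subbranch is empty, or is connected and contains its top. For each block $B\ne K_1$, let $e_B$ be the edge leaving $B$ in the direction of $K_1$. We claim that every component $C$ of $R$ contains an endpoint of some $e_B$.
\begin{itemize}
\item If $C$ meets $K_2$, it contains the top of $K_2$, which is an endpoint of $e_{K_2}$.
\item If $C\subseteq K_1$, it contains the top of $K_1$. The neighbor of this vertex outside $K_1$ is allocated, so it lies in a block $B$. The edge between them is $e_B$.
\item Otherwise, $C$ contains a component $C_0$ of $T$ minus all the blocks. By~\eqref{eq:blocks}, $C_0$ is adjacent to at least two blocks. Only one of them lies in the direction of $K_1$. For any other one, $B$, the edge $e_B$ has an endpoint in $C_0$.
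\end{itemize}
An edge cannot have its endpoints in two different components of $R$. Therefore $R$ has at most $b-1$ components. For $n=4$ we have $b-1=1=n-s$, and for $n\ge5$ we have $b-1=s-3\le n-s$. Thus Line~\ref{line:rest} is feasible.

Finally, every edge between two bundles leaves the bundle of a served agent. Such an edge is a cut, either by Lemma~\ref{lem:pair} or because the bundle is a union of its owner's parts.
\end{proof}

We now give the matching upper bound, in a form that also rules out ordinal relaxations.

\begin{proposition}\label{prop:upper}
For all $d\ge n\ge4$, there is an objective instance on a path with $\MMS_i^d=1$ and $\mu_i\ge1$ for every agent $i$, in which every connected allocation gives positive utility to at most $\lfloor(n+3)/2\rfloor$ agents.
\end{proposition}
\begin{proof}
The path is
\[
a,\ c_1,\ Z_1,\ c_2,\ Z_2,\ \dots,\ c_n,\ Z_n,\ c_{n+1},\ a',
\]
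where each $Z_i$ is an interval of $d-2$ items. Agent $i$ has utility $d+1$ for each of $a$ and $a'$, utility $-d$ for each of $c_i$ and $c_{i+1}$, utility $1$ for each item of $Z_i$, and utility $0$ otherwise. The prefix ending at $c_i$, the single items of $Z_i$, and the suffix starting at $c_{i+1}$ are $d$ intervals of utility $1$. Hence $\MMS_i^d=1$, and merging adjacent intervals gives $\mu_i\ge1$.

Suppose that $t$ agents receive positive utility. An interval of positive utility for $i$ contains $a$ or $a'$, or lies inside $Z_i$. So at least $t-2$ of these agents receive nonempty intervals inside their own sets $Z_i$. List all such intervals from left to right. Between any two consecutive ones lies some item $c_j$. Its owner's bundle lies strictly between those two intervals, so it contains neither $a$ nor $a'$, and it is not inside any $Z_i$. Her utility is therefore nonpositive. Different gaps have different owners, which gives $n-t\ge t-3$.
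\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The arguments above use only that each agent has a connected partition into $n$ bundles of utility at least $\mu_i$. They do not use the maximality of $\mu_i$. We prove the guarantee for any thresholds with this property.

The case $n=1$ is trivial. For $n\in\{2,3\}$, agent $2$ picks a part of agent $1$ that she accepts, agent $1$ takes another part, and agent $3$, if present, takes the last. This satisfies two agents.

Suppose $n\ge4$ and all thresholds are positive. Replace each vertex of degree greater than three by a path of copies, attaching its original edges to distinct copies. One copy keeps the utilities of the item and the others have utility zero. For every agent, put all copies in the part that contained the item. The new tree has maximum degree three, and none of the new edges is a cut. By Lemma~\ref{lem:correct}, the algorithm keeps all copies of an item together. Contracting them gives the required allocation.

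Now suppose $n\ge4$ and exactly $k<n$ thresholds are positive. Agents with nonpositive thresholds accept the empty bundle. If $k=0$, give everything to one agent, which satisfies at least $n-1\ge s(n)$ agents. If $k\ge1$, each of the $k$ agents can merge adjacent parts until she has $k$ parts that she accepts. Apply the cases already proved to these agents, and give the others empty bundles. This satisfies $s(k)+n-k\ge s(n)$ agents, since $s$ increases by at most one at each step.

Given Proposition~\ref{prop:compute}, every step takes polynomial time. The converse is trivial for $n\le2$ and follows from Proposition~\ref{prop:upper} for $n\ge4$. For $n=3$ it is Proposition~\ref{prop:spider} below.
\end{proof}

\section{Finding an MMS Allocation for Three Agents}\label{sec:three}
The expression $\lfloor(n+3)/2\rfloor$ suggests that three agents might all be satisfied. Whether they can depends on the tree. A tree is a \emph{caterpillar} if its non-leaf vertices form a path, possibly empty, called its \emph{spine}.

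\begin{theorem}\label{thm:three}
A tree admits an MMS allocation for every three agents with additive utilities if and only if it is a caterpillar. On a caterpillar, such an allocation can be computed in polynomial time.
\end{theorem}

We begin with the negative direction.

\begin{proposition}\label{prop:spider}
On every tree that is not a caterpillar, there is an objective instance with three agents, each with share $1$, in which every connected allocation gives some agent nonpositive utility.
\end{proposition}
\begin{proof}
The tree has a vertex $z$ with three non-leaf neighbors $x_1,x_2,x_3$. Let $y_i\ne z$ be a neighbor of $x_i$. For $\{i,j,k\}=\{1,2,3\}$, set
\[
u_i(x_i)=u_i(y_i)=1,\qquad u_i(y_j)=u_i(y_k)=3,\qquad u_i(z)=-5,
\]
and let all other utilities be zero. Deleting the edges $zx_i$ and $x_iy_i$ leaves three bundles of utility $1$ for $i$, so $\mu_i=1$.

Suppose $i$ receives $z$ and has positive utility. She must receive both $y_j$ and $y_k$, and hence both $x_j$ and $x_k$. The only other item of positive utility for $j$ or $k$ is $y_i$, and they cannot both have it.
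\end{proof}

For the positive direction, we start with the first step of the classical lone divider method \citep{Kuh67}: one agent offers her parts to the others. The usual second step redivides two of the parts, which need not work here. Instead, we let every agent make an offer and combine two offers that have failed.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Proposition~\ref{prop:spider}, it remains to consider a caterpillar. Attach two leaves of zero utility to a spine vertex, or to any vertex if the spine is empty. The result is still a caterpillar. Keep the original shares $\mu_i$. Using the new leaves in place of empty parts, and adding unused ones to the part of their neighbor, each agent $p$ has three nonempty parts $A_p,B_p,C_p$ that she accepts. Name them so that $B_p$ is adjacent to the other two. Then $A_p$ and $C_p$ are branches. Deleting the new leaves at the end affects neither connectivity nor utilities.

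If the three parts of some agent can be assigned so that everyone is satisfied, we are done. Suppose that this is impossible for every agent $p$. She accepts all her parts, and each other agent accepts at least one. Hence the other two agents accept exactly one of her parts, and it is the same one. After exchanging the names $A_p$ and $C_p$ if necessary, both reject $A_p$.

Let $p,q,r$ be the three agents in any order. Suppose that $A_p$ is disjoint from some $D\in\{A_q,C_q\}$. The set $R=O\setminus(A_p\cup D)$ is connected, since it is the complement of two disjoint branches. Give $A_p$ to $p$.
\begin{itemize}
\item If $r$ rejects $D$, give $D$ to $q$ and $R$ to $r$. As $r$ also rejects $A_p$, we have $u_r(R)>u_r(O)-2\mu_r\ge\mu_r$.
\item If $r$ accepts $D$, give $D$ to $r$ and $R$ to $q$. As $O\setminus D$ consists of two parts of $q$, and she rejects $A_p$, we have $u_q(R)>2\mu_q-\mu_q=\mu_q$.
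\end{itemize}
Either way we obtain an MMS allocation, whatever the signs of the shares.

It remains to show that such a disjoint pair exists. Otherwise, for all $p\ne q$, the connected set $A_p$ meets both $A_q$ and $C_q$, so it contains both endpoints of both cuts of $q$. Put $E_p=O\setminus A_p=B_p\cup C_p$. The branch $E_p$ contains no endpoint of a cut of $q$, so it lies in one part of $q$. It does contain an endpoint of a cut of $p$, and that endpoint lies in $A_q$. Hence $E_p\subseteq A_q$.

Thus $E_1,E_2,E_3$ are pairwise disjoint branches, each with at least two vertices. The edge defining each of them has at least two vertices on both sides, so it is an edge of the spine. Each of the three branches therefore contains one of the two ends of the spine, a contradiction.

Once the parts are known, only a constant number of allocations need to be examined.
\end{proof}

Together with Theorem~\ref{thm:main}, this completes the picture for paths.

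\begin{corollary}
On paths, the largest number of agents who can always be given their maximin shares is $\min\{n,\lfloor(n+3)/2\rfloor\}$. In particular, MMS allocations of a path are guaranteed to exist if and only if $n\le3$.
\end{corollary}

\section{Finding an MMS Allocation When One Exists}\label{sec:hard}
Since MMS allocations may fail to exist, one could hope to find them whenever they do. We show that this is intractable by inserting a packing problem into the example of Proposition~\ref{prop:four}.

\begin{theorem}
For additive utilities on a path, deciding whether an MMS allocation exists is strongly NP-complete.
\end{theorem}
\begin{proof}
Membership in NP follows from Proposition~\ref{prop:compute}. We reduce from \textsc{3-Partition}, which is strongly NP-complete \citep{GJ79}. We are given integers $w_1,\dots,w_{3k}$, strictly between $W/4$ and $W/2$, with sum $kW$. The question is whether they can be divided into $k$ groups of sum $W$.

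There are $n=4k+2$ agents. Two are \emph{right agents}. The others are \emph{left agents}: one \emph{number agent} for each $w_j$, $k-1$ \emph{separator agents}, and one \emph{guard}. The path is
\[
y_1,\dots,y_{n-1},\ c,\ A,\ c',\ z_1,\dots,z_{n-1},
\]
where the interval $A$ consists of $k$ runs of $W$ ordinary items, with one separator item between consecutive runs. Put $H=n+kW$. All utilities not specified below are zero.
\begin{itemize}
\item Number agent $j$ has utility $1/w_j$ for each ordinary item and $-2W$ for each separator item. A separator agent has utility $1$ for each separator item.
\item Every left agent $i$ has utility $1$ for each $y_h$, utility $-H$ for $c$, and utility $H+1-u_i(A)$ for $z_{n-1}$.
\item Each right agent has utility $H+1$ for $y_1$, utility $-H$ for $c'$, and utility $1$ for each $z_h$.
\end{itemize}
Every agent can divide the path into $n$ intervals of utility $1$. A left agent uses the single items $y_h$ and the rest, and a right agent uses the single items $z_h$ and the rest. So all shares equal $1$. The length of the path and all numerators and denominators are polynomially bounded in $k$ and $W$.

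Suppose the required groups exist. Give one right agent $y_1,\dots,y_{n-1},c$, and give the other $z_1,\dots,z_{n-2}$. Give $z_{n-1}$ to the guard and one separator item to each separator agent. Divide each run among the number agents of one group, with $w_j$ consecutive items for agent $j$. Add $c'$ to the bundle containing the last item of $A$. This is an MMS allocation.

Conversely, take an MMS allocation. If a left agent holds $c$, she also holds $z_{n-1}$, since otherwise her utility is at most $n-1+kW-H<0$. Both right agents would then need $y_1$. Hence a right agent holds $c$. She must hold $y_1$, because reaching any $z_h$ from $c$ costs her $H>n-1$. So she holds all the items $y_h$. The guard must now hold $z_{n-1}$, and every number agent obtains all her utility from $A$.

An interval of $A$ with $t\ge1$ separator items is worth at most $(t+1)W-2tW\le0$ to a number agent. Thus number agent $j$ receives at least $w_j$ items of a single run. Since the $w_j$ sum to $kW$, the numbers assigned to each run sum to exactly $W$.
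\end{proof}

\section{Finding an RRS and PO Allocation}\label{sec:rrs}
In this section there is no connectivity constraint. Suppose that $n$ copies of agent $i$ take turns picking their favorite remaining item. The lowest utility obtained by a copy is her \emph{round robin share}. An allocation is \emph{RRS} if every agent receives at least this share. It is \emph{Pareto-optimal} (PO) if no allocation makes some agent better off and none worse off. Pareto improvements preserve RRS, so an RRS and PO allocation exists whenever an RRS allocation does. Finding one is nevertheless hard.

\begin{theorem}
Finding an RRS and PO allocation is NP-hard for two agents with additive utilities, even if all items are goods or all items are chores.
\end{theorem}
\begin{proof}
We reduce from \textsc{Equal-Subset-Sum}, which is NP-complete \citep{WY92}. Given positive integers $a_1,\dots,a_k$, it asks for a nonzero vector $x\in\{-1,0,1\}^k$ with $\sum_jx_ja_j=0$.

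Put $H=2^{k+1}$. For each $j$, create two identical goods, each worth $a_j$ to agent $1$ and $Ha_j+2^j$ to agent $2$. Since the goods come in identical pairs, each agent's round robin share is half of her total utility. Describe an allocation by $x\in\{-1,0,1\}^k$, where agent $1$ receives $1+x_j$ goods of pair $j$. The two utilities exceed the respective shares by
\[
\sum_jx_ja_j\qquad\text{and}\qquad-H\sum_jx_ja_j-\sum_jx_j2^j.
\]
The allocation $x=0$ is RRS, so an RRS and PO allocation exists. As $|\sum_jx_j2^j|<H$, every RRS allocation has $\sum_jx_ja_j=0$.

If there is no nonzero solution, every RRS allocation therefore has $x=0$. If there is a nonzero solution $x$, then $\sum_jx_j2^j\ne0$, so one of $x$ and $-x$ Pareto-dominates $0$. Hence any RRS and PO allocation reveals the answer. For chores, negate all utilities. This negates both displayed quantities, and the same argument applies.
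\end{proof}

\section{Discussion}\label{sec:discussion}
For goods on a tree, every agent can receive her maximin share. Once chores are allowed, the guarantee drops to slightly more than half of the agents, and we have determined its exact value for every $n$. The loss persists under any positive multiplicative approximation of the share. By contrast, on a path, the allocation of \citet{ACIW22} gives every agent her maximin share up to one item, because $\mu_i\le u_i(O)/n$. Thus relaxing the share by one item succeeds where the multiplicative and ordinal relaxations fail.

For three agents we have characterized the trees that guarantee an MMS allocation. We do not have such a characterization for $n\ge4$. It would also be interesting to determine how many agents can be satisfied on graphs with cycles.

Finally, our methods do not address the central questions of \citet{ACIW22} about envy: EF1 for arbitrary non-monotone utilities, and envy-freeness up to any item (EFX) for additive utilities. For recent progress on these, see \citet{CRDS26} on relaxations of EF1, and \citet{HT26}, who show that EFX can fail for four or more agents with additive chores.

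\end{document}
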